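\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\n}{{\vec{n}}}
\newcommand{\e}[1]{\vec{e}_{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{A Favard theorem for the nearest neighbor recurrence coefficients of multiple orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nearest neighbor recurrence coefficients of multiple orthogonal polynomials for $r$ measures solve a system of partial difference equations. We characterize the solutions in which the coefficients $a_{\n,j}$ are positive. Positivity on $\N^r$ reduces to positivity on $r-1$ coordinate planes and, under a determinacy condition, it is equivalent to a Chebyshev property of the weights. If moreover the supports are not too sparse, then two consecutive measures either form an Angelesco system, or their ratio is the generating function of a totally positive sequence. This determines all bounded positive solutions. Counterexamples show why both conditions are imposed.
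\end{abstract}

\section{Introduction}

Monic orthogonal polynomials on the real line obey a recurrence $xP_k=P_{k+1}+b_kP_k+a_kP_{k-1}$ with $b_k$ real and $a_k>0$. By Favard's theorem the converse holds as well, so that positivity of the $a_k$ corresponds exactly to positivity of the measure. We ask what corresponds to positivity of the recurrence coefficients when there are several measures.

By a \emph{system} we mean an $r$-tuple $\vec\mu=(\mu_1,\ldots,\mu_r)$, $r\ge2$, of positive measures on $\R$ with infinite supports and finite moments $\nu_k^{(j)}=\int x^k\,d\mu_j$. We put $\mu=\mu_1+\cdots+\mu_r$ and $w_j=d\mu_j/d\mu$. For $\n\in\N^r$, where $\N=\{0,1,\ldots\}$, let
\[
 D_\n=D_\n(\vec\mu)=\det\bigl(\nu^{(j)}_{k+l}\bigr),\qquad D_{\vec0}=1.
\]
The rows are indexed by $0\le k<|\n|=n_1+\cdots+n_r$, and the columns by the pairs $(j,l)$, $0\le l<n_j$, in lexicographic order. If $D_\n\ne0$, there is a unique monic polynomial $P_\n$ of degree $|\n|$ with $\int x^lP_\n\,d\mu_j=0$ for all these pairs. The system is \emph{perfect} if no $D_\n$ vanishes, and then
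\begin{equation}\label{rec}
 xP_\n=P_{\n+\e k}+b_{\n,k}P_\n+\sum_{j=1}^r a_{\n,j}P_{\n-\e j},\qquad 1\le k\le r,
\end{equation}
with $a_{\n,j}=0$ when $n_j=0$. The main theorem of Van Assche \cite[Thm.~3.2]{VA} states that for $i\ne j$
\begin{align}
 b_{\n+\e i,j}-b_{\n,j}&=b_{\n+\e j,i}-b_{\n,i},\label{c1}\\
 \sum_{k=1}^r a_{\n+\e j,k}-\sum_{k=1}^r a_{\n+\e i,k}&=b_{\n+\e j,i}\,b_{\n,j}-b_{\n,i}\,b_{\n+\e i,j},\label{c2}\\
 \frac{a_{\n+\e j,i}}{a_{\n,i}}&=\frac{b_{\n,j}-b_{\n,i}}{b_{\n-\e i,j}-b_{\n-\e i,i}}\qquad(n_i\ge1).\label{c3}
\end{align}

A \textbf{positive solution} is a real solution of \eqref{c1}--\eqref{c3} with $b_{\n,i}\ne b_{\n,j}$ for $i\neq j$, with $a_{\n,j}=0$ for $n_j=0$, and with $a_{\n,j}>0$ for $n_j>0$. We always label the directions so that $b_{\vec0,1}<\cdots<b_{\vec0,r}$. The boundary values $a_{k\e j,j}$, $b_{k\e j,j}$ are then the three-term recurrence coefficients of at least one positive measure $\mu_j$. Any system obtained in this way is said to be \emph{associated} with the solution.

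An algebraic converse of Van Assche's theorem is known: non-degenerate solutions come from perfect systems of moment functionals. See Aptekarev, Derevyagin and Van Assche \cite{ADV} for $r=2$, and Kozhan and Vaktn\"as \cite{KV1} for general $r$. This converse does not tell us which measures occur. Positivity of the $a_{\n,j}$ is the hypothesis under which Haneczok and Van Assche \cite{HV} proved interlacing of zeros, and under which \eqref{rec} gives symmetric Jacobi matrices on trees \cite{ADY}. It is known to hold for Angelesco systems \cite{ADY,KV2} and for several classical families, and to fail for other classical families \cite{HV}. The Favard theorems of Branquinho, Foulqui\'e-Moreno and Ma\~nas \cite{BFM1,BFM2} concern a different recurrence, the one on the step-line, and give sufficient conditions for the existence of positive measures. We know of no earlier description of the measures behind the positive solutions of \eqref{c1}--\eqref{c3}.

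In Section 2 we show, with no growth assumption, that a system gives a positive solution if and only if each of the pairs $(\mu_j,\mu_{j+1})$ does. In Section 3 we show that, under a determinacy condition, the positive solutions are exactly the recurrence coefficients of the AT systems in a weak, oriented sense. Section 4 contains the main result, Theorem \ref{main}, which lists these systems explicitly when the supports satisfy a M\"untz condition. Either $\mu_j$ lies to the left of $\mu_{j+1}$, or $F\mu_j=G\mu_{j+1}$ for two entire functions $F,G$ with real zeros of the kind found in Edrei's theorem on totally positive sequences. Both hypotheses hold automatically for bounded solutions, which are therefore completely classified. Section 5 gives examples. It also shows that the Chebyshev property can fail without a determinacy condition, and that the M\"untz condition is sharp.

\section{Positive solutions}

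We call a system \emph{positive} if $D_\n>0$ for every $\n$.

\begin{theorem}\label{alg}
Every system associated with a positive solution is positive, and the solution consists of its recurrence coefficients. Conversely, the recurrence coefficients of a positive system form a positive solution.
\end{theorem}

\begin{proof}
The argument up to \eqref{ab} is the algebraic converse of \cite{ADV,KV1}, which we include for completeness. Given a positive solution, we define $P_\n$ by \eqref{rec}, starting from $P_{\vec0}=1$, and prove by induction on $|\n|$ that the definition is consistent. Wherever \eqref{rec} holds,
\begin{equation}\label{three}
 P_{\n+\e i}=P_{\n+\e j}+(b_{\n,j}-b_{\n,i})P_\n .
\end{equation}
Put $A_\n=\sum_k a_{\n,k}$ and $R=\sum_k a_{\n,k}P_{\n-\e k}$. From \eqref{three} at $\n-\e k$ and \eqref{c3} we get
\[
 \sum_k a_{\n+\e i,k}P_{\n+\e i-\e k}=A_{\n+\e i}P_\n+\sum_k a_{\n,k}(b_{\n,k}-b_{\n,i})P_{\n-\e k}.
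\]
The two candidates for $P_{\n+\e i+\e j}$ therefore differ by
\[
 (x-b_{\n+\e i,j})P_{\n+\e i}-(x-b_{\n+\e j,i})P_{\n+\e j}+(A_{\n+\e j}-A_{\n+\e i})P_\n+(b_{\n,i}-b_{\n,j})R.
\]
Substitute $P_{\n+\e i}=(x-b_{\n,i})P_\n-R$, and likewise for $j$. The coefficient of $R$ vanishes by \eqref{c1}, and that of $P_\n$ by \eqref{c1} and \eqref{c2}.

Let $\vec\mu$ be an associated system and $h_{\n,j}=\int x^{n_j}P_\n\,d\mu_j$. Induction on $|\n|-n_j$ in \eqref{three} gives $\int x^lP_\n\,d\mu_j=0$ for $l<n_j$, and
\[
 h_{\n+\e i,j}=(b_{\n,j}-b_{\n,i})h_{\n,j}\ne0,\qquad i\ne j.
\]
Replacing $x^{|\n|}$ by $P_\n$ in the last row of $D_{\n+\e j}$ gives $D_{\n+\e j}=(-1)^{n_{j+1}+\cdots+n_r}h_{\n,j}D_\n$. So the system is perfect. Since \eqref{rec} implies $a_{\n,j}=h_{\n,j}/h_{\n-\e j,j}$, we find
\begin{equation}\label{ab}
 a_{\n,j}=\frac{D_{\n+\e j}D_{\n-\e j}}{D_\n^2},\qquad
 b_{\n,j}-b_{\n,i}=\frac{D_\n D_{\n+\e i+\e j}}{D_{\n+\e i}D_{\n+\e j}}\quad(i<j).
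\end{equation}
The same computation gives \eqref{ab} for any perfect system. Together with \cite[Thm.~3.2]{VA}, this proves the converse statement.

It remains to find the signs. Let $s_{ij}(\n)$ be the sign of $b_{\n,j}-b_{\n,i}$. By \eqref{c3} it does not change under a step in direction $i$ or $j$. For distinct $i,j,k$, the product $s_{ij}(\n)s_{ij}(\n+\e k)$ is, by \eqref{ab}, the sign of the product of $D$ over the eight vertices of a cube. It is thus symmetric in $i,j,k$, and we may compute it with $b_{\n,k}$ lying between $b_{\n,i}$ and $b_{\n,j}$. A step in direction $k$ preserves $s_{ik}$ and $s_{kj}$, hence also $s_{ij}$. So the product is $1$, and $b_{\n,1}<\cdots<b_{\n,r}$ for all $\n$. Now \eqref{ab} and $D_{\e j}>0$ give $D_\n>0$ by induction.
\end{proof}

A matrix is \emph{totally nonnegative} if all its minors are nonnegative. Call a minor of order $m$ \emph{initial} if it uses the first $m$ columns. We need two classical facts, see \cite[\S2]{Ando}.
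\begin{itemize}
\item (Fekete) If the initial minors of all orders with consecutive rows are positive, then all initial minors are positive.
\item (Cryer) An invertible lower triangular matrix with nonnegative initial minors is totally nonnegative.
\end{itemize}
They apply to infinite matrices by truncation.

\begin{lemma}\label{conn}
Let $(\mu_1,\mu_2)$ be positive, and let $p_k$ and $q_k$ be the monic orthogonal polynomials of $\mu_1$ and $\mu_2$. Write $p_k=\sum_i L_{k,i}q_i$. Then $\bigl(\int p_kx^l\,d\mu_2\bigr)_{k,l\ge0}$ and $L$ have positive initial minors, and $L$ is totally nonnegative.
\end{lemma}

\begin{proof}
Replacing $x^k$ by $p_k$ in the rows of $D_{n,m}$ gives
\[
 D_{n,m}=D_{n,0}\det\Bigl(\int p_kx^l\,d\mu_2\Bigr)_{n\le k<n+m,\ 0\le l<m},
\]
so Fekete's lemma applies to the first matrix. That matrix is the product of $L$ and $\bigl(\int q_ix^l\,d\mu_2\bigr)$, which is upper triangular with positive diagonal. Hence $L$ has positive initial minors, and Cryer's criterion applies.
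\end{proof}

\begin{theorem}\label{pairs}
A system $(\mu_1,\ldots,\mu_r)$ is positive if and only if each pair $(\mu_j,\mu_{j+1})$, $1\le j<r$, is positive.
\end{theorem}

\begin{proof}
Necessity is clear. Suppose that the pairs are positive, and fix $\n$. Let $\Phi$ be the matrix $\bigl(\int p_kx^l\,d\mu_j\bigr)$ with rows $k\ge0$ and with the columns of $D_\n$. We show by induction on $r$ that its maximal minors are nonnegative and that the top one, which is $D_\n$, is positive. For one measure this follows from orthogonality.

In general $\Phi=(T\mid L\Phi')$. Here $\Phi'$ is the corresponding matrix for $(\mu_2,\ldots,\mu_r)$, and $T$ has $n_1$ columns and is upper triangular with positive diagonal. A maximal minor of $\Phi$ vanishes unless it contains the first $n_1$ rows. If it does, and $I$ is the set of its other rows, then it is a positive multiple of
\[
 \sum_J\det L[I,J]\,\det\Phi'[J].
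\]
All terms are nonnegative, and the term in which $J$ consists of the first $|I|$ indices is positive, by Lemma \ref{conn} and the induction hypothesis.
\end{proof}

\section{The Chebyshev property}

For $N=|\n|$ put $U_\n(x_1,\ldots,x_N)=\det\bigl(x_k^lw_j(x_k)\bigr)$, with the same columns as in $D_\n$. We say that $\vec\mu$ is a \textbf{weak AT system} if there is a Borel set $E$ of full $\mu$-measure such that
\[
 U_\n(x_1,\ldots,x_N)\ge0\qquad\text{for all $\n$ and all $x_1<\cdots<x_N$ in $E$.}
\]
The weights need not be continuous and may vanish, but the sign is prescribed. We call $\vec\mu$ \emph{independent} if $\sum_j A_j\mu_j=0$, with polynomials $A_j$, holds only when all $A_j=0$.

The determinacy condition that we need is
\begin{equation}\tag{H}
 \text{the polynomials are dense in $L^2\bigl((1+x^2)^k\,d\mu\bigr)$ for every $k$.}
\end{equation}
It holds if $\int e^{\varepsilon|x|}\,d\mu<\infty$ for some $\varepsilon>0$, and hence if the boundary values satisfy $a_{k\e j,j}=O(k^2)$ and $b_{k\e j,j}=O(k)$. It also holds for every determinate $\mu$ that is not discrete \cite{BT,BD}.

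The link between interlacing and normality of quadratic Christoffel transforms is due to \cite{HV,KV2}. The next lemma is a version with signs, and it can therefore be iterated.

\begin{lemma}\label{chr}
If $\vec\mu$ is positive and the polynomial $q$ is positive on $\R$, then $q\vec\mu=(q\mu_1,\ldots,q\mu_r)$ is positive.
\end{lemma}

\begin{proof}
It suffices to treat $q=(x-z)(x-\bar z)$ with $\im z>0$. By \eqref{rec},
\[
 \frac{P_{\n+\e k}(z)}{P_\n(z)}=z-b_{\n,k}-\sum_j a_{\n,j}\frac{P_{\n-\e j}(z)}{P_\n(z)} .
\]
Since $a_{\n,j}\ge0$, induction gives
\begin{equation}\label{pick}
 P_\n(z)\ne0,\qquad \im\bigl(P_{\n+\e k}(z)/P_\n(z)\bigr)>0 .
\end{equation}
On the polynomials of degree at most $N+1$ consider the $N$ functionals $p\mapsto\int x^lp\,d\mu_j$, $l<n_j$, followed by evaluation at $z$ and at $\bar z$. Compute their determinant in the two bases
\[
 (1,\ldots,x^{N-1},P_\n,P_{\n+\e k})\quad\text{and}\quad(1,x,q,xq,\ldots,x^{N-1}q).
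\]
Both bases are monic and graded by degree, so the results agree. Both matrices are block triangular, and we obtain
\[
 D_\n(q\vec\mu)=D_\n(\vec\mu)\,\frac{\im\bigl(P_{\n+\e k}(z)\overline{P_\n(z)}\bigr)}{\im z}>0.\qedhere
\]
\end{proof}

\begin{theorem}\label{cheb}
Every independent weak AT system is positive. Conversely, every positive system that satisfies {\rm(H)} is an independent weak AT system.
\end{theorem}

\begin{proof}
Write $\Delta(x)=\prod_{i<k}(x_k-x_i)$. Andr\'eief's identity gives
\begin{equation}\label{andr}
 D_\n=\int_{x_1<\cdots<x_N}\Delta(x)\,U_\n(x)\,d\mu(x_1)\cdots d\mu(x_N).
\end{equation}
The integral of $U_\n^2$ over the same set is the Gram determinant of the functions $x^lw_j$ in $L^2(\mu)$, which is positive for an independent system. This proves the first statement.

A positive system is independent, since a relation $\sum A_j\mu_j=0$ makes the columns of some $D_\n$ dependent. Assume (H), and let $f\ge0$ be a bounded Borel function. Approximate $\sqrt f$ by real polynomials $p$ in $L^2((1+x^2)^kd\mu)$, and let $\varepsilon\downarrow0$. The moments of $(p^2+\varepsilon)\mu_j$ up to order $2k$ then converge to those of $f\mu_j$. As $k$ is arbitrary, Lemma \ref{chr} gives $D_\n(f\vec\mu)\ge0$.

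Let $B_\varepsilon(x)=(x-\varepsilon,x+\varepsilon)$, and let $E$ be the set of $x\in\supp\mu$ at which $\mu_j(B_\varepsilon(x))/\mu(B_\varepsilon(x))\to w_j(x)$ for all $j$. It has full measure by the Lebesgue--Besicovitch theorem. For $x_1<\cdots<x_N$ in $E$ take $f=\sum_i \mathbf 1_{B_\varepsilon(x_i)}/\mu(B_\varepsilon(x_i))$. As $\varepsilon\to0$, the moments of $f\mu_j$ tend to those of $\sum_iw_j(x_i)\delta_{x_i}$. Hence $\Delta(x)U_\n(x)=\lim D_\n(f\vec\mu)\ge0$.
\end{proof}

\section{The classification}

We first take $r=2$, and return to general $r$ at the end of the section. For $\xi\in\R$ let $\E_\xi$ be the class of meromorphic functions $F/G$ with
\begin{equation}\label{FG}
 F(x)=Ce^{\gamma x}\prod_{i=1}^\infty\bigl(1+\alpha_i(x-\xi)\bigr),\qquad
 G(x)=\prod_{i=1}^\infty\bigl(1-\beta_i(x-\xi)\bigr),
\end{equation}
where $C>0$, $\gamma,\alpha_i,\beta_i\ge0$ and $\sum(\alpha_i+\beta_i)<\infty$. The zeros of such a function lie to the left of $\xi$, and its poles to the right. We use the following theorem of Aissen, Schoenberg, Whitney and Edrei \cite{ASW,Edrei}. If $d_0>0$, $d_j=0$ for $j<0$, and $(d_{j-l})_{j,l\ge0}$ is totally nonnegative, then $\sum d_j(x-\xi)^j$ is the Taylor series of a function in $\E_\xi$.

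For a pair $(\mu_1,\mu_2)$ put $s=\inf\supp\mu_2$ and $t=\sup\supp\mu_1$. We say that the pair is
\begin{itemize}
\item of \textbf{type A} if $t\le s$;
\item of \textbf{type B} if $s<t$ and $F\mu_1=G\mu_2$, where $F$ and $G$ have the form \eqref{FG} with $\xi\in(s,t)$, neither vanishes in $(s,t)$, and $F/G$ is not rational.
\end{itemize}
Type A is an Angelesco pair, possibly with touching supports. In type B, the measure $\mu_1$ may have arbitrary masses at the zeros of $F$, and $\mu_2$ at the zeros of $G$.

\begin{theorem}\label{two}
A pair of type A or B is an independent weak AT system. Conversely, an independent weak AT pair which satisfies
\begin{equation}\tag{M}
 \sum_{x\in\supp(\mu_1+\mu_2)}\frac1{1+|x|}=\infty
\end{equation}
is of type A or B.
\end{theorem}

Condition (M) holds as soon as the support has a finite accumulation point. No regularity of the weights is assumed, and the work lies in extending $w_2/w_1$ to an analytic function to which Edrei's theorem applies. We do this with Newton series, in the spirit of Feller's treatment of completely monotone sequences \cite{Feller}. For related uses of total positivity, see \cite{DY} on rational interpolation of functions in $\E_\xi$, and \cite{Xie} on functions that map every Jacobi matrix to a totally nonnegative matrix.

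We begin with some notation. Discarding a null set, we may assume that $w_1,w_2\ge0$ and $w_1+w_2=1$ on $E$, and that $w_j(x)>0$ implies $x\in\supp\mu_j$. Put $w=w_2/w_1\in[0,\infty]$, and split $E$ into the sets $E_0$, $E_+$, $E_\infty$ on which $w$ is zero, finite and positive, and infinite. For a weak AT pair, $U_{1,1}\ge0$ says that $w$ is nondecreasing, so that $E_0<E_+<E_\infty$.

The \emph{reflected pair} is obtained by interchanging the two measures and replacing $x$ by $-x$. This turns $w(x)$ into $1/w(-x)$. It preserves independence, both types, and the weak AT property; for the last, the signs from reversing the rows, from $x\mapsto-x$ and from exchanging the two blocks of columns cancel.

For a function $v$ on $Y=\{y_1,\ldots,y_{n+m}\}$ put
\[
 K_{n,m}(Y;v)=\det\bigl(1,\ldots,x^{n-1},v,\ldots,x^{m-1}v\bigr)_{x=y_1,\ldots,y_{n+m}}\big/\Delta(y).
\]
Let $A\subset E_0$, $Y\subset E_+$ and $B\subset E_\infty$ be finite sets with $A<Y<B$ and with $n+m$ points in all. Then $U_{n,m}$ at these points is zero if $|A|>n$ or $|B|>m$. Otherwise it is a positive multiple of
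\begin{equation}\label{remove}
 K_{n-|A|,\,m-|B|}\Bigl(Y;\ w\prod_{\beta\in B}(\beta-x)\Big/\prod_{\alpha\in A}(x-\alpha)\Bigr).
\end{equation}
To see this, let $\alpha$ be the first point. Replace $x^l$ by $(x-\alpha)x^{l-1}$ for $l\ge1$ in the first block and expand along the first row. This lowers $n$ by one and replaces $w_1$ by $(x-\alpha)w_1$. In the same way the last point $\beta$ lowers $m$ by one and replaces $w_2$ by $(\beta-x)w_2$.

We write $v[y_1,\ldots,y_k]$ for divided differences. The lower triangular matrix $T(v)=(v[y_l,\ldots,y_k])_{k\ge l}$ satisfies $T(uv)=T(u)T(v)$, by Leibniz' rule. Passing to the Newton basis shows that $K_{n,m}(Y;v)$ is the initial minor of $T(v)$ with rows $n+1,\ldots,n+m$. Moreover,
\begin{equation}\label{TN}
 T(F/G)\ \text{is totally nonnegative}
\end{equation}
if the nodes lie in the largest interval around $\xi$ on which $F,G>0$. Indeed, a linear factor of $F$ gives a nonnegative bidiagonal matrix. A factor of $G$ gives the inverse of a bidiagonal matrix with positive diagonal and nonpositive subdiagonal. Both are totally nonnegative, and $e^{\gamma x}=\lim(1+\gamma x/k)^k$.

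The \emph{Newton matrix} of $v$ at distinct nodes $y_1,\ldots,y_M$, taken in any order, is
\[
 \bigl((x^lv)[y_1,\ldots,y_k]\bigr)_{1\le k\le M,\ l\ge0}.
\]
We say that $v$ has \emph{property} (P) on a set $X$ if all its Newton matrices with nodes in $X$ have nonnegative initial minors. We denote by $I_Mg$ the polynomial of degree less than $M$ that interpolates $g$ at the first $M$ nodes.

\begin{lemma}\label{newton}
For an independent weak AT pair, $w$ has property {\rm(P)} on $E_0\cup E_+$. If $y\in E$ is larger than the nodes $y_1,\ldots,y_M$, then the initial minors remain nonnegative when the row
\begin{equation}\label{row}
 \bigl(y^lw_2(y)-w_1(y)\,I_M(x^lw)(y)\bigr)_{l\ge0}
\end{equation}
is appended at the bottom of the Newton matrix.
\end{lemma}

\begin{proof}
For $\tau,\varepsilon>0$ put $\sigma=\sum_{k=1}^M\tau^k\delta_{y_k}+\tau^{M+1}\delta_y+\varepsilon\mu$, omitting $\delta_y$ for the first statement. The pair $\sigma_j=w_j\sigma$ is an independent weak AT system, hence positive. Let $p_k$ be the monic orthogonal polynomials of $\sigma_1$. By Lemma \ref{conn}, the matrix with entries
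\[
 D_{k-1,0}(\vec\sigma)\int p_{k-1}x^l\,d\sigma_2
 =\int_{z_1<\cdots<z_k}\!\Delta(z)\det\bigl(w_1,\ldots,x^{k-2}w_1,x^lw_2\bigr)_{x=z_1,\ldots,z_k}d\sigma^k
\]
has positive initial minors. Let $\varepsilon\to0$, divide row $k$ by $\tau^{1+\cdots+k}$, and let $\tau\to0$. Only the first $k$ atoms contribute to the limit. For $k\le M$ it is
\[
 \Delta(y_1,\ldots,y_k)^2\prod_{i\le k}w_1(y_i)\cdot(x^lw)[y_1,\ldots,y_k].
\]
For $k=M+1$ it is $\Delta(y_1,\ldots,y_M)^2\prod_{i\le M}w_1(y_i)(y-y_i)$ times the entry in \eqref{row}. The prefactors are positive and do not depend on $l$.
\end{proof}

\begin{lemma}\label{interp}
Let $x_1,x_2,\ldots$ be distinct nodes with limit $x_\infty\in[-\infty,\infty)$ and with $\sum1/(1+|x_i|)=\infty$. Suppose that $x_\infty<\xi<y_0$ and $x_i\le\xi$ for all $i$. Let $v$ have property {\rm(P)} on a set $X$ containing $y_0$ and the nodes, with $v(x_i)>0$. Put $\Omega=\{\operatorname{Re}z<y_0\}$ if $x_\infty=-\infty$, and $\Omega=\{|z-x_\infty|<y_0-x_\infty\}$ otherwise. Then there is a function $V\in\E_\xi$, without zeros in $(x_\infty,\infty)$, such that for every polynomial $q$:
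\begin{enumerate}
\item[\rm(a)] $I_k(qv)\to qV$ locally uniformly in $\Omega$, and $V=v$ on $X\cap\Omega$;
\item[\rm(b)] if $y\in X$ and $y>\xi$, then $V$ has no pole in $(-\infty,y]$, $V(y)\le v(y)$, and $I_k(qv)(y)\to q(y)V(y)$;
\item[\rm(c)] if $y>\xi$ and the Newton matrices of $(y-x)v$ at $x_1,\ldots,x_M$ have nonnegative initial minors for all $M$, then $y$ is a pole of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P), all divided differences of $v$ on $X$ are nonnegative. They are therefore also nondecreasing in each node. If a finite set $Z\subset X$ lies to the left of $y\in X$, then all terms in Newton's formula for $v(y)$ with the nodes $Z$ are nonnegative, including the remainder. Hence
\begin{equation}\label{bound}
 0\le v[Z,x]\le v[Z,y]\le\frac{v(y)}{\prod_{z\in Z}(y-z)},\qquad x\in X\setminus Z,\ x\le y.
\end{equation}
Put $\varphi_k(x)=\prod_{i\le k}(x-x_i)$. On a compact subset of $\Omega$ there is a $c>0$ such that
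\begin{equation}\label{ratio}
 \frac{|z-x_i|}{y_0-x_i}\le1-\frac{c}{1+|x_i|}\qquad\text{for all large $i$.}
\end{equation}
So $\varphi_k(z)/\varphi_k(y_0)\to0$ locally uniformly in $\Omega$. Since $\sum_kv[x_1,\ldots,x_{k+1}]\varphi_k(y_0)\le v(y_0)$, the polynomials $I_kv$ converge locally uniformly in $\Omega$ to an analytic function $V$. For $x\in X\cap\Omega$, \eqref{bound} gives $|v(x)-I_kv(x)|\le v(y_0)|\varphi_k(x)|/\varphi_k(y_0)$, so that $V(x)=v(x)$.

Let $J_{l,k}$ be the interpolation polynomial of $v$ at $x_{l+1},\ldots,x_k$, so that $I_k(\varphi_lv)=\varphi_lJ_{l,k}$. The difference
\[
 J_{l,k}(z)-J_{l+1,k}(z)=v[x_{l+1},\ldots,x_k]\prod_{i=l+2}^k(z-x_i)
\]
tends to zero locally uniformly in $\Omega$, by \eqref{bound} and \eqref{ratio}. Thus $J_{l,k}\to V$ for each $l$. The $\varphi_l$ span the polynomials, and (a) follows.

Write $\varphi_k=\sum_jS_{j,k}(x-\xi)^j$. We have $S_{j,k}=S_{j-1,k-1}+(\xi-x_k)S_{j,k-1}$ with $\xi-x_k\ge0$. So $S$ is the path matrix of a planar network with nonnegative weights, and it is totally nonnegative. The matrix whose $l$th column lists the Taylor coefficients of $I_k(x^lv)$ at $\xi$ is the product of $S$ and a Newton matrix. By the Cauchy--Binet formula its initial minors are nonnegative. Let $k\to\infty$, and pass from $x^lV$ to $(x-\xi)^lV$ by column operations. We find that the Toeplitz matrix of the Taylor coefficients of $V$ at $\xi$ has nonnegative initial minors. Also $V(\xi)\ge v(x_1)>0$. Cryer's criterion and Edrei's theorem give $V\in\E_\xi$.

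Omitting the first $l$ nodes does not change $V$. The last argument therefore applies with any $\xi\in(x_\infty,y_0)$, and $V$ has no zeros in $(x_\infty,\infty)$. Under the hypothesis of (c), the same argument together with (a) gives $(y-x)V\in\E_\xi$. This function cannot vanish at $y>\xi$, so $y$ is a pole of $V$.

Finally, the Taylor coefficients of $J_{l,k}$ at $\xi$ are nonnegative and increase with $k$ to those of $V$. For $y$ as in (b) we have $J_{l,k}(y)\le v(y)$. By monotone convergence, the Taylor series of $V$ converges at $y$ to $\lim_kJ_{l,k}(y)\le v(y)$. Hence $V$ is bounded on $[\xi,y)$, it has no pole in $(-\infty,y]$, and $V(y)$ equals this limit. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
\emph{Sufficiency.} In type A the set $E_+$ has at most one point, so \eqref{remove} is nonnegative. If $A_1\mu_1=-A_2\mu_2$, then this measure is carried by at most one point, which forces $A_1=A_2=0$.

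In type B, let $J\supset(s,t)$ be the largest interval around $\xi$ on which $F,G>0$. The relation $F\mu_1=G\mu_2$ shows that $\mu$ is carried by $J$ together with the zeros of $FG$, and that $w=F/G$ there. The function in \eqref{remove} is $F/G$ with some zeros and poles cancelled, so it belongs to $\E_\xi$. By \eqref{TN} the pair is weak AT.

Suppose that $A_1\mu_1+A_2\mu_2=0$ is a nontrivial relation. Then neither polynomial is zero, and $A_1G+A_2F=0$ on $\supp\mu$. Since $F/G$ is not rational, $\supp\mu$ has no finite accumulation point. Only finitely many of its points can be zeros of $FG$. So $\supp\mu\cap J$ is unbounded, and by reflection we may assume that it is unbounded above. Then $G=1$, and $F$ is a transcendental entire function with nonnegative Taylor coefficients at $\xi$. It grows faster than any polynomial at $+\infty$, a contradiction.

\emph{Necessity.} Suppose that $s<t$. As $w$ is nondecreasing, $E_+$ then has at least two points $y<y'$, and $s=\inf E_+$, $t=\sup E_+$. For a finite set $B\subset E_\infty$, \eqref{remove} with $Y=\{y,y'\}$ and $(n,m)=(1,1+|B|)$ gives
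\[
 \prod_{\beta\in B}\Bigl(1+\frac{y'-y}{\beta-y'}\Bigr)\le\frac{w(y')}{w(y)} .
\]
So $\sum 1/(1+|x|)$ converges over $E_\infty$, and by reflection also over $E_0$. The sum over $E$ diverges: either $E$ has a finite accumulation point, or $E=\supp\mu$ and (M) applies. Hence $E_+$ contains distinct points $x_i$ with $\sum1/(1+|x_i|)=\infty$ and with a limit $x_\infty\in[-\infty,\infty]$. Reflecting if necessary, we may assume that $x_\infty<t$.

Choose $y_0\in E_+$ and $\xi$ with $x_\infty<\xi<y_0$. Omit finitely many nodes, so that all of them lie in $\Omega\cap(-\infty,\xi]$. Lemmas \ref{newton} and \ref{interp}, with $v=w$ and $X=E_0\cup E_+$, give a function $W\in\E_\xi$. It has no zeros in $(x_\infty,\infty)$ and no poles in $(-\infty,t)$, and it equals $w$ at the nodes and on $E\cap[x_\infty,y_0)$. We show that $W=w$ on the rest of $E$.

First let $y\in E$ with $y>\xi$. Put $\delta=w_2(y)-w_1(y)W(y)\ge0$ if $y\in E_+$, and $\delta=1$ if $y\in E_\infty$. By Lemma \ref{interp}(b), the row \eqref{row} tends to $\delta\,(y^l)_{l\ge0}$ as $M\to\infty$. Suppose that $\delta>0$. Then an initial minor made of any $m$ rows of the Newton matrix of $w$, followed by the row $(y^l)_{0\le l\le m}$, is nonnegative. Subtract from each column $y$ times the preceding one, and expand along the last row. The result is the initial minor of the Newton matrix of $(y-x)w$ with the same $m$ rows. By Lemma \ref{interp}(c), $y$ is a pole of $W$. For $y\in E_\infty$ this is the claim. For $y\in E_+$ it contradicts (b), so $\delta=0$ and $W(y)=w(y)$.

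Next let $\alpha\in E_0$, and put $v=w/(x-\alpha)$ on $E_+$. Since
\[
 (x^lv)[y_1,\ldots,y_k]=(x^lw)[\alpha,y_1,\ldots,y_k],
\]
$v$ has property (P) on $E_+$. Lemma \ref{interp} gives $V\in\E_\xi$, and $(x-\alpha)V=W$ by (a). As $V$ has no pole at $\alpha<\xi$, we get $W(\alpha)=0$.

If $s=x_\infty$, no other points remain. If $s<x_\infty$, then $x_\infty$ is finite, and we can apply what we have proved to the reflected pair. This gives a meromorphic function without zeros in $(s,\infty)$ that equals $w$ on $E\cap(-\infty,x_\infty]$ and at all but finitely many $x_i$. By the identity theorem it is $W$.

Thus $w=W=F/G$ on $E$, which means that $F\mu_1=G\mu_2$. Neither $F$ nor $G$ vanishes in $(s,t)$, and by independence $W$ is not rational.
\end{proof}

We can now state the result for any number of measures.

\begin{theorem}\label{main}
Let $\vec\mu$ be a system in which every pair $(\mu_j,\mu_{j+1})$ is of type A or B. Then $\vec\mu$ is perfect, and its recurrence coefficients form a positive solution of \eqref{c1}--\eqref{c3}.

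Conversely, let $\vec\mu$ be associated with a positive solution. Then the solution consists of the recurrence coefficients of $\vec\mu$, and every pair $(\mu_j,\mu_{j+1})$ that satisfies {\rm(H)} and {\rm(M)} is of type A or B.
\end{theorem}

\begin{proof}
For the first part, each pair is positive by Theorems \ref{two} and \ref{cheb}. Then $\vec\mu$ is positive by Theorem \ref{pairs}, and Theorem \ref{alg} applies. For the second part, each pair is positive by Theorem \ref{alg}, and we apply Theorems \ref{cheb} and \ref{two} to it.
\end{proof}

\begin{corollary}
The bounded positive solutions of \eqref{c1}--\eqref{c3} are in one-to-one correspondence with the systems of compactly supported probability measures in which every pair $(\mu_j,\mu_{j+1})$ is of type A or B. A positive solution is bounded as soon as its boundary values are bounded. More precisely, if $\supp\mu\subset[c,d]$, then for all $\n$ and $k$
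\[
 c\le b_{\n,k}\le d,\qquad \sum_{j=1}^ra_{\n,j}\le(b_{\n,k}-c)(d-b_{\n,k}).
\]
\end{corollary}

\begin{proof}
Bounded boundary values determine unique probability measures, with compact infinite supports. Then (H) and (M) hold, and only the inequalities remain to be proved. For real $z\notin[c,d]$ the system $|x-z|\vec\mu$ is weak AT and independent, hence perfect. If $P_\n(z)=0$, then $P_\n/(x-z)$ would satisfy the orthogonality conditions of this system for the index $\n$ while having degree less than $|\n|$, which is impossible. Together with \eqref{pick}, this shows that $P_\n/P_{\n+\e k}$ is the Stieltjes transform of a probability measure on $[c,d]$. By \eqref{rec} this measure has mean $b_{\n,k}$ and variance $\sum_ja_{\n,j}$, and the inequalities follow.
\end{proof}

\section{Some examples}

\subsection{Classical and mixed systems}

For the multiple Hermite and Charlier polynomials, the multiple Meixner polynomials of the first kind and the multiple Laguerre polynomials of the second kind, consecutive weights have ratio $Ce^{\gamma x}$. These pairs are of type B, which explains the positivity observed in \cite{HV}. For the Jacobi--Pi\~neiro polynomials and the multiple Laguerre polynomials of the first kind, the ratio is a non-integer power of $x$. It is not meromorphic, so some $a_{\n,j}$ must be negative.

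If a positive pair satisfies (H) and both supports are $\R$, then $F$ and $G$ have no zeros. So $\mu_2=Ce^{\gamma x}\mu_1$, as in the Hermite case, and nothing else is possible.

An example of type B that is neither Angelesco nor AT in the usual sense is
\[
 \mu_1=c_1\delta_{-1}+\mathbf 1_{[0,1]}e^{-x}\,dx,\qquad
 \mu_2=\mathbf 1_{[0,1]}\frac{1+x}{2-x}\,dx+c_2\delta_2,\qquad c_1,c_2>0,
\]
where $F$ and $G$ are multiples of $(1+x)e^x$ and $2-x$.

\subsection{A positive solution without the Chebyshev property}

We construct a positive solution for which \emph{no} associated pair is weak AT, and hence none is of type A or B. So (H) cannot be dropped from Theorem \ref{cheb}, even if one is free to choose the measures.

Let $\lambda_1=\delta_{-2}+\delta_{-1}+\delta_\eta$ and $\lambda_2=\delta_0+\delta_1+\delta_2$. The determinant $D_{n,m}(\lambda_1,\lambda_2)$ is the sum of $\Delta(x)^2\Delta(y)^2\prod_{i,k}(y_k-x_i)$ over all choices of $n$ atoms $x_i$ of $\lambda_1$ and $m$ atoms $y_k$ of $\lambda_2$. For $\eta=0$ it is positive when $n,m\le3$ and $(n,m)\ne(3,3)$. Fix $\eta\in(0,1)$ so small that this remains true.

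The highest order of a moment in $D_{n,m}$ is $d(n,m)=n+m+\max(n,m)-2$. For $k\le6$ let $\nu_k^{(j)}$ be the $k$th moment of $\lambda_j$, increased by $\varepsilon>0$ when $k=6$. Then $D_{4,0}=\varepsilon D_{3,0}>0$ and $D_{0,4}=\varepsilon D_{0,3}>0$. The other indices with $d(n,m)\le6$ have $n,m\le3$ and differ from $(3,3)$, so their determinants are positive for small $\varepsilon$.

For $k\ge7$ put $\nu_k^{(1)}=(-1)^kR_k$ and $\nu_k^{(2)}=R_k$. If $d(n,m)=k$, these moments occur only in the last row. Expanding along it shows that $D_{n,m}$ is an affine function of $R_k$, with slope $D_{n-1,m}$ if $n>m$, $D_{n,m-1}$ if $n<m$, and the sum of the two if $n=m$. By induction the slope is positive, so we can choose the $R_k$ successively to make every $D_{n,m}$ positive. By Hamburger's theorem there are measures $\mu_1,\mu_2$ with these moments, and Theorem \ref{alg} gives a positive solution.

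For any such measures $\int\pi_j^2\,d\mu_j=\varepsilon$, where $\pi_j$ is the monic cubic vanishing at the atoms of $\lambda_j$. As the lower moments are fixed, $\mu_j\to\lambda_j$ weakly when $\varepsilon\to0$, however the measures are chosen. A weak AT pair satisfies $\mu_1(B)\mu_2(B')\ge\mu_2(B)\mu_1(B')$ for intervals $B<B'$. For small intervals $B$ around $0$ and $B'$ around $\eta$, the left side tends to $0$ and the right side to $1$. So for small $\varepsilon$ no associated pair is weak AT.

This example leaves one case undecided. We do not know whether Theorem \ref{cheb} holds for the discrete measures $\mu$ that are determinate but violate (H), that is, those of finite index of determinacy \cite{BD}.

\subsection{Sparse supports}

Condition (M) is sharp: on \emph{every} infinite set $\Lambda$ with $\sum_{\lambda\in\Lambda}1/(1+|\lambda|)<\infty$ there is a positive pair with both supports equal to $\Lambda$ that satisfies (H) and is of neither type.

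By reflection we may assume that $\Lambda$ is unbounded above. Exhaust it by sets $\Lambda_1=\{\xi\}\subset\Lambda_2\subset\cdots$ of consecutive points, adding one point at a time, and put
\[
 \Pi_k(x)=\prod_{\lambda\in\Lambda,\ \lambda>\Lambda_k}\frac{\lambda-x}{\lambda-\xi}\ \Big/\prod_{\lambda\in\Lambda,\ \lambda<\Lambda_k}\frac{x-\lambda}{\xi-\lambda},
\]
so that $1/\Pi_k\in\E_\xi$. Call $v$ \emph{strict} on a finite set if all the $K_{n,m}(Y;v)$ for its subsets $Y$ are positive. By Fekete's lemma, \eqref{TN} and the Cauchy--Binet formula, a strict function remains strict after multiplication by a function in $\E_\xi$ whose zeros lie to the left of the set and whose poles lie to its right.

We define $w$ inductively so that $w\Pi_k$ is strict on $\Lambda_k$, starting with $w(\xi)=1$. Suppose that the next point $\lambda$ is added on the right. Then $w\Pi_{k+1}=w\Pi_k\,(\lambda-\xi)/(\lambda-x)$ is strict on $\Lambda_k$. If $\lambda\in Y$ and $m\ge1$, then $K_{n,m}(Y;w\Pi_{k+1})$ is affine in $w(\lambda)$, and its slope is a positive multiple of $K_{n,m-1}(Y\setminus\{\lambda\};w\Pi_k)>0$. So every large value of $w(\lambda)$ will do, and we take $w(\lambda)\ge e^{\lambda^2}$. By reflection, every small positive value will do for a point added on the left.

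Multiplying by $1/\Pi_k$, we see that $w$ is strict on each $\Lambda_k$. Put
\[
 \mu_1=\sum_{\lambda\in\Lambda}\frac{e^{-\lambda^2}}{1+w(\lambda)}\,\delta_\lambda,\qquad \mu_2=w\mu_1 .
\]
This pair satisfies (H), and it is positive by \eqref{andr}. Since $t=\infty$, it is not of type A. In type B we would have $G=1$, and $w=F$ would grow at most exponentially, which it does not. On such sparse supports the description of the positive solutions is the one in Theorem \ref{cheb}, and we have no explicit list.

\end{document}
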